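# A short proof of Levinson dissipativity for the Navier–Stokes–Fourier system with Dirichlet boundary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl and Kwon proved that weak solutions of the Navier–Stokes–Fourier system with hard-sphere pressure and inhomogeneous Dirichlet data have a bounded absorbing set. We give a short proof. We insert into the ballistic energy inequality an explicit test temperature that is large inside the domain, so that the dissipation absorbs all error terms at once. The proof also removes the zero-flux conditions on the inner boundary components and the Third law of thermodynamics from the hypotheses.

## 1. Introduction

### Known results

Feireisl and Kwon [FK, Theorem 4.1] consider a compressible, viscous, heat-conducting fluid with hard-sphere pressure and large time-dependent Dirichlet data. They assume that the flux of the boundary velocity is uniformly positive through the outer boundary component and zero through each inner one. They prove that the ballistic energy of every weak solution, in the sense of Chaudhuri and Feireisl [CF], is ultimately bounded by a constant depending only on the data. Their Theorem 4.3 is the companion result for an impermeable boundary.

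Their proof adapts the barotropic argument of Březina, Feireisl and Novotný [BFN] and refers to it for several steps. It uses:

1. the harmonic extension of the boundary temperature, with elliptic gradient estimates;
2. a monotone vector field built near an extremal point of the boundary;
3. a vector potential for the rest of the boundary velocity, followed by a Leray–Hopf cut-off;
4. a second estimate, obtained from the momentum equation with the Bogovskii operator, which spreads control of the pressure from a small set to the whole domain.

We know of no simpler proof. The harmonic and Leray–Hopf extensions are used again in [FK2]. The absorbing-set theorems of [FS, BF] concern impermeable boundaries. The recent steady result [GP, Theorem 4], with Dirichlet data for velocity and temperature, assumes that the extended boundary velocity has a small gradient.

### What is new

In the ballistic energy inequality, the dissipation is multiplied by an arbitrary positive extension $\Theta$ of the boundary temperature $\vartheta_B\ge\underline\vartheta$. We take

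$$
\Theta=\vartheta_B+\underline\vartheta\big[(1+\varepsilon^{-1/\varepsilon}\phi)^{\varepsilon}-1\big],\qquad \phi\simeq\operatorname{dist}(\cdot,\partial\Omega).
$$

For small $\varepsilon$, one estimate then absorbs the convective, viscous, entropy and heat-flux terms, for *any* fixed extension $U$ of the boundary velocity. We may therefore choose $U$ with $\operatorname{div}U>0$ everywhere. The energy inequality then controls the whole pressure, and Gronwall's lemma finishes the proof.

Our proof of [FK, Theorem 4.1], in Sections 3 and 4, uses none of items 1–4. Its tools are Hardy's inequality, integration by parts, and the Hahn–Banach and Arzelà–Ascoli theorems. It also gives more:

- Only the total flux must be positive. The fluxes through individual boundary components are arbitrary.
- The Third law is not needed.
- The heat-conductivity exponent may be $\beta\ge6$ instead of $\beta>6$, and a $C^2$ boundary suffices.
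- The absorbing set is approached exponentially fast.

Section 5 deduces the impermeable case from the same estimate. Only that section uses the Bogovskii operator. We do not discuss existence of solutions or the separate result of [FK] on convergence to equilibrium.

Two ideas are borrowed. Pairing a bound $\varepsilon/\mathrm{dist}$ with Hardy's inequality is Hopf's device [H], moved here from the velocity to the temperature. The damping effect of $p\operatorname{div}U$ is exploited in [BFN].

## 2. Setting and statement

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded connected open set of class $C^2$, with outer normal $n$. Unmarked integrals are over $\Omega$, and $\|\cdot\|_r$ is the $L^r(\Omega)$ norm. We write $\mathbb Du$ for the symmetric gradient and $\mathbb D^0u$ for its trace-free part.

### Constitutive relations

As in [FK], for $0\le\varrho<\bar\varrho$ and $\vartheta>0$,

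$$
\begin{aligned}
p&=\vartheta^{5/2}P(\varrho\vartheta^{-3/2})+\tfrac a3\vartheta^4+p_{\rm HS}(\varrho),\\
\varrho e&=\tfrac32\vartheta^{5/2}P(\varrho\vartheta^{-3/2})+a\vartheta^4+H(\varrho),
\qquad H(\varrho)=\varrho\int_{\bar\varrho/2}^{\varrho}\frac{p_{\rm HS}(z)}{z^k}\,dz,\\
\varrho s&=\varrho\,\mathcal S(\varrho\vartheta^{-3/2})+\tfrac{4a}3\vartheta^3 .
\end{aligned}
$$

Here $a>0$, $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$, and

$$
0<\tfrac53P(z)-zP'(z)\le Cz,\qquad
\mathcal S'(z)=-\tfrac32z^{-2}\big(\tfrac53P(z)-zP'(z)\big).
$$

The function $p_{\rm HS}\in C^1[0,\bar\varrho)$ increases from $p_{\rm HS}(0)=0$ to $+\infty$. The exponent printed in [FK] is $k=1$, while Gibbs' relation gives $k=2$. We allow both, and put $H(\bar\varrho)=H(\bar\varrho-)\le\infty$.

The viscous stress and heat flux are

$$
\mathbb S=2\mu(\vartheta)\mathbb D^0u+\eta(\vartheta)\operatorname{div}u\,\mathbb I,\qquad q=-\kappa(\vartheta)\nabla\vartheta,
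$$

with continuous coefficients satisfying

$$
\mu\simeq1+\vartheta,\qquad 0\le\eta\le C(1+\vartheta),\qquad \kappa\simeq1+\vartheta^\beta,\qquad\beta\ge6. \tag{1}
$$

Here $\simeq$ means two-sided bounds with positive constants. From the equations of state we use only

$$
\begin{gathered}
\tfrac a3\vartheta^4\le p-p_{\rm HS}\le C(1+\vartheta^4),\qquad
a\vartheta^4\le\varrho e-H\le C(1+\vartheta^4),\\
-C\le H\le Cp_{\rm HS},\qquad
-C(1+|\log\vartheta|)\le\varrho s\le C(1+\vartheta^3).
\end{gathered}\tag{2}
$$

The first line holds because $P$ increases and $P(z)/z^{5/3}$ decreases, so that $0\le P(z)\le P(1)(1+z^{5/3})$. The bounds on $H$ follow from the monotonicity of $p_{\rm HS}$, treating $\varrho\le\bar\varrho/2$ and $\varrho\ge\bar\varrho/2$ separately. The bounds on $\varrho s$ follow from $-C/z\le\mathcal S'(z)<0$ and the boundedness of $\varrho\log\varrho$.

### Data

The functions $\varrho_B,u_B,\vartheta_B$ are $C^1$ on $(T,\infty)\times\mathbb R^d$, the force $g$ is measurable, and

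$$
\begin{gathered}
0\le\varrho_B\le\bar\varrho,\qquad \vartheta_B\ge\underline\vartheta>0,\\
|g|,\ \vartheta_B,\ |\partial_t\vartheta_B|,\ |\nabla\vartheta_B|,\ |u_B|,\ |\partial_tu_B|,\ |\nabla u_B|,\ |\nabla^2u_B|\ \le D.
\end{gathered}\tag{3}
$$

### Weak solutions

We use the weak solutions of [FK, Definition 2.1] and [CF], and recall the properties we need.

One has $0\le\varrho\le\bar\varrho$, also on the outflow boundary, and $\vartheta>0$ a.e. For a.e. $t$,

$$
\vartheta-\vartheta_B\in H^1_0(\Omega),\qquad u-u_B\in W_0^{1,r}(\Omega)\quad\text{for some }r>1.
$$

The continuity and momentum equations hold weakly. All integrals in the formulation are finite. In particular, $p$ and the entropy production

$$
\sigma=\frac{\mathbb S:\mathbb Du}{\vartheta}+\frac{\kappa|\nabla\vartheta|^2}{\vartheta^2}
$$

belong to $L^1_{\rm loc}(T,\infty;L^1(\Omega))$.

Finally, let $U$ and $\Theta>0$ be any $C^1$ functions equal to $u_B$ and $\vartheta_B$ on $\partial\Omega$. The definition requires the *ballistic energy inequality*

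$$
\frac d{dt}E_{U,\Theta}+B+\int\Theta\sigma+\int p\operatorname{div}U\le\int R
\qquad\text{in }\mathcal D'(T,\infty). \tag{4}
$$

With $w=u-U$ and $F(\varrho)=\varrho e(\varrho,\vartheta_B)-\vartheta_B\varrho s(\varrho,\vartheta_B)$, the terms are

$$
\begin{aligned}
E_{U,\Theta}&=\int\big(\tfrac12\varrho|w|^2+\varrho e-\Theta\varrho s\big),\\
B&=\int_{\{u_B\cdot n<0\}}F(\varrho_B)\,u_B\cdot n\,dS+\int_{\{u_B\cdot n>0\}}F(\varrho)\,u_B\cdot n\,dS,\\
R&=(\mathbb S-\varrho w\otimes w):\mathbb DU+\varrho w\cdot(g-\partial_tU-U\cdot\nabla U)\\
&\qquad-\varrho s\,(\partial_t\Theta+u\cdot\nabla\Theta)-\frac q\vartheta\cdot\nabla\Theta .
\end{aligned}
$$

### The theorem

We measure solutions by

$$
\mathcal E(t)=\int\big(\varrho|u|^2+|\varrho e|+|\varrho s|\big).
$$

If $|U|\le L$ and $1/L\le\Theta\le L$, then

$$
c_L\mathcal E-C_L\le E_{U,\Theta}\le C_L(1+\mathcal E). \tag{5}
$$

The upper bound is clear. For the lower bound, write $-\Theta\varrho s=\Theta|\varrho s|-2\Theta(\varrho s)^+$. By (2), $2\Theta(\varrho s)^+\le\frac12\varrho e+C_L$ and $\varrho e\ge|\varrho e|-C$.

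The data prescribe an influx of hard-sphere energy, which we denote by

$$
J(t)=\int_{\{u_B\cdot n<0\}}H(\varrho_B)^+\,|u_B\cdot n|\,dS,\qquad
J_\infty=\limsup_{t\to\infty}\int_t^{t+1}J(r)\,dr .
$$

**Theorem.** *Assume the constitutive relations above, (3), and one of the following:*

**(A)** $\displaystyle\int_{\partial\Omega}u_B\cdot n\,dS\ge\Phi_0>0$ *for all $t>T$;*

**(B)** $u_B\cdot n=0$ *on $\partial\Omega$, and the total mass is $M$.*

*There are $\delta,C>0$, depending only on $\Omega$, the constitutive functions, $D$, $\underline\vartheta$, and $\Phi_0$ or $M$, such that every weak solution satisfies*

$$
\mathcal E(t)\le Ce^{-\delta(t-\tau)}\mathcal E(\tau)+C+C\int_\tau^te^{-\delta(t-r)}J(r)\,dr \tag{6}
$$

*for a.e. $T<\tau<t$. In particular, if $\tilde\vartheta$ is the harmonic extension of $\vartheta_B|_{\partial\Omega}$, then*

$$
\limsup_{t\to\infty}\int\big(\tfrac12\varrho|u-u_B|^2+\varrho e-\tilde\vartheta\varrho s\big)\le\mathcal E_\infty:=C(1+J_\infty). \tag{7}
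$$

As the energy is defined for a.e. time, the upper limit is an essential one. Estimate (7) follows from (5) and (6), since $\underline\vartheta\le\tilde\vartheta\le D$ by the maximum principle. Case (A) gives [FK, Theorem 4.1]. Case (B), where $J=0$, gives [FK, Theorem 4.3].

**Remark on the inflow density.** The function $J$ is bounded if $\sup\varrho_B<\bar\varrho$ or if $H$ is bounded. The hypothesis printed in [FK] also allows $\sup\varrho_B=\bar\varrho$ with $H(\bar\varrho)=\infty$. Then the inflow term in (4) can be unbounded, or even infinite. The proof in [FK, §5.1] bounds this term by a constant in its first step, so a bound on $J$ is implicitly part of the "norm of the boundary data" on which their constant depends. We display this dependence. Estimate (6) holds for all locally integrable $J$, but neither proof gives an absorbing set when $J_\infty=\infty$.

## 3. The main estimate

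Fix $\phi\in C^2(\overline\Omega)$ with $0<\phi\le1$ and $|\nabla\phi|\le1$ in $\Omega$, and with $\phi=0$, $\nabla\phi\ne0$ on $\partial\Omega$. Then $\phi\simeq\operatorname{dist}(\cdot,\partial\Omega)$, and Hardy's inequality [G, §III.6] reads

$$
\|f/\phi\|_2\le C\|\nabla f\|_2,\qquad f\in H^1_0(\Omega).
$$

For $0<\varepsilon<1$, set

$$
K=\varepsilon^{-1/\varepsilon},\qquad \omega=(1+K\phi)^\varepsilon,\qquad
\Theta=\vartheta_B+\underline\vartheta(\omega-1).
$$

Then $\omega\ge1$ and $\Theta\ge\underline\vartheta\omega$. Also $\Theta=\vartheta_B$ on $\partial\Omega$, so $\Theta$ is admissible in (4). Since $\omega\ge K^\varepsilon\phi^\varepsilon\ge\phi/\varepsilon$ and $\nabla\omega=\varepsilon\omega K\nabla\phi/(1+K\phi)$,

$$
1\le\varepsilon\,\frac\omega\phi,\qquad|\nabla\omega|\le\varepsilon\,\frac\omega\phi . \tag{8}
$$

From now on, constants never depend on the solution or on time. They depend on $\varepsilon$ only when written $C_\varepsilon$, until $\varepsilon$ is fixed.

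For $Z=(w,v)\in H^1_0(\Omega;\mathbb R^d\times\mathbb R)$, put

$$
AZ=(\mathbb D^0w,\nabla v),\qquad
Q(Z)=\int\omega\Big(|\nabla Z|^2+\frac{|Z|^2}{\phi^2}\Big).
$$

**Lemma 1.** *For all sufficiently small $\varepsilon$, we have $Q(Z)\le C\int\omega|AZ|^2$.*

*Proof.* For $w\in H^1_0$, integration by parts gives Korn's identity

$$
\int|\mathbb D^0w|^2=\frac12\int|\nabla w|^2+\Big(\frac12-\frac1d\Big)\int(\operatorname{div}w)^2\ge\frac12\int|\nabla w|^2. \tag{9}
$$

Together with Hardy's inequality, it yields $\|\nabla Y\|_2^2+\|Y/\phi\|_2^2\le C\|AY\|_2^2$ for $Y\in H^1_0$. Take $Y=\sqrt\omega\,Z$. By (8), both $|\nabla Y-\sqrt\omega\,\nabla Z|$ and $|AY-\sqrt\omega\,AZ|$ are at most $\varepsilon\sqrt\omega\,|Z|/\phi$. Hence

$$
Q(Z)\le C\int\omega|AZ|^2+C\varepsilon^2Q(Z).
$$

For small $\varepsilon$ the last term is absorbed on the left. ∎

Now fix any $C^1$ extension $U$ of the boundary velocity with $U$, $\partial_tU$ and $\nabla U$ bounded. Constants may depend on these bounds. Given a weak solution, define

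$$
G(\vartheta)=\log\vartheta+\vartheta^{\beta/2},\qquad
Z=(w,v)=\big(u-U,\ G(\vartheta)-G(\vartheta_B)\big),\qquad Q=Q(Z).
$$

We have $G'\simeq\sqrt\kappa/\vartheta$ and $|\log\vartheta|+\vartheta^{\beta/2}\le|G(\vartheta)|+2$. Thus (1)–(3) give

$$
\sigma\ge c\big(|\mathbb D^0u|^2+|G'(\vartheta)\nabla\vartheta|^2\big), \tag{10}
$$

$$
1+|u|+\vartheta^3+\sqrt\kappa+|\varrho s|\le C(1+|Z|). \tag{11}
$$

It follows from (10) that $Z\in H^1_0$ for a.e. $t$. For $w$, extend by zero, mollify, and apply (9) on $\mathbb R^d$. For $v$, truncate $\vartheta$ to $\vartheta_j\in[1/j,j]$. For large $j$, the functions $G(\vartheta_j)-G(\vartheta_B)$ are bounded in $H^1_0$, and they converge to $v$ a.e.

**Proposition 2.** *There is $c_0>0$ such that, for all sufficiently small $\varepsilon$,*

$$
\frac d{dt}E_{U,\Theta}+c_0Q+\int p\operatorname{div}U\le C_\varepsilon+J
\qquad\text{in }\mathcal D'(T,\infty). \tag{12}
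$$

*Proof.* We estimate three terms of (4).

*Boundary term.* By (2) and (3), $F-H$ is bounded and $H\ge-C$. Hence $B\ge-C-J$.

*Dissipation.* By (10), $\sigma\ge c|AZ|^2-C$. Since $\sigma\ge0$ and $\Theta\ge\underline\vartheta\omega$, Lemma 1 gives

$$
\int\Theta\sigma\ge2c_0Q-C_\varepsilon,
$$

with $c_0>0$ independent of $\varepsilon$. In particular, $Q\in L^1_{\rm loc}(T,\infty)$.

*Remainder.* We have $|\mathbb S|\le C(1+\vartheta)|\nabla u|$ and $|q/\vartheta|\le C\sqrt\kappa\,|\nabla G(\vartheta)|$. By (11), both are at most $C(1+|Z|)(1+|\nabla Z|)$. Moreover, $|\partial_t\Theta|+|\nabla\Theta|\le C(1+|\nabla\omega|)$. Using (11) and $\varrho\le\bar\varrho$ in the other terms of $R$, we obtain

$$
|R|\le C(1+|\nabla\omega|)(1+|Z|)(1+|Z|+|\nabla Z|).
$$

Apply (8) to the part that is quadratic in $(Z,\nabla Z)$, and $|\nabla\omega|\le C_\varepsilon$ to the rest:

$$
|R|\le C\varepsilon\,\omega\,\frac{|Z|}\phi\big(|Z|+|\nabla Z|\big)+C_\varepsilon\big(1+|Z|+|\nabla Z|\big).
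$$

Since $\phi\le1\le\omega$, Young's inequality gives

$$
\int|R|\le C\varepsilon Q+C_\varepsilon .
$$

Thus (12) holds as soon as $C\varepsilon\le c_0$. ∎

## 4. Proof of the theorem in case (A)

It remains to choose $U$.

**Lemma 3.** *Under (3) and (A), the boundary velocity has a $C^1$ extension $U$ with*

$$
|U|+|\partial_tU|+|\nabla U|\le L,\qquad\operatorname{div}U\ge\gamma>0,
$$

*where $L$ and $\gamma$ depend only on $\Omega$, $D$ and $\Phi_0$.*

*Proof.* Let $X=\{V\in C^1(\overline\Omega;\mathbb R^d):V|_{\partial\Omega}=0\}$.

*A fixed time.* We claim that if $f\in C(\overline\Omega)$ and $\int f>0$, then $f+\operatorname{div}V>0$ on $\overline\Omega$ for some $V\in X$.

Otherwise, the affine space $f+\operatorname{div}X$ misses the open convex cone of strictly positive functions in $C(\overline\Omega)$. Hahn–Banach separation gives a nonzero measure $\nu\ge0$ on $\overline\Omega$ with

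$$
\int_{\overline\Omega}f\,d\nu\le0,\qquad\int_{\overline\Omega}\operatorname{div}V\,d\nu=0\quad\text{for all }V\in X.
$$

Compactly supported $V$ show that $\nu=\lambda\,dx$ in $\Omega$ for a constant $\lambda$. The field $V=\phi\nabla\phi\in X$ satisfies $\int\operatorname{div}V\,dx=0$, and $\operatorname{div}V=|\nabla\phi|^2>0$ on $\partial\Omega$. Therefore $\nu(\partial\Omega)=0$. So $\lambda>0$ and $\int f\le0$, a contradiction.

*Patching in time.* The functions $f_t=\operatorname{div}u_B(t,\cdot)$ belong to

$$
\mathcal F=\Big\{f:\ \|f\|_\infty\le dD,\ \operatorname{Lip}f\le dD,\ \int f\ge\Phi_0\Big\},
$$

which is compact in $C(\overline\Omega)$. By the claim, the open sets $\{f:\min(f+\operatorname{div}V)>2\gamma\}$, with $V\in X$ and $\gamma>0$, cover $\mathcal F$. Hence there are a finite set $X_0\subset X$ and $\gamma>0$ such that each $f\in\mathcal F$ satisfies $f+\operatorname{div}V\ge2\gamma$ for some $V\in X_0$.

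Comparing $\nabla u_B$ with difference quotients of step $|t-t'|^{1/2}$, we get from (3)

$$
\|f_t-f_{t'}\|_\infty\le3dD\,|t-t'|^{1/2}.
$$

Choose $h>0$ with $3dD\sqrt{2h}\le\gamma$. For each $j\in\mathbb Z$ there is then $V_j\in X_0$ such that $f_t+\operatorname{div}V_j\ge\gamma$ whenever $t>T$ and $|t-jh|<h$. Take $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_j\chi(\cdot-j)=1$, and set

$$
U(t,x)=u_B(t,x)+\sum_j\chi(t/h-j)V_j(x).
$$

Then $\operatorname{div}U=\sum_j\chi(t/h-j)(f_t+\operatorname{div}V_j)\ge\gamma$. The bounds on $U$ hold because $X_0$ is finite. ∎

**Conclusion.** Take $U$ from Lemma 3, then fix $\varepsilon$ so that (12) holds, and write $E=E_{U,\Theta}$. Since $p\ge0$,

$$
E'+c_0Q+\gamma\int p\le C+J.
$$

By (2), $|\varrho e|\le C(1+p)$. By (11), $\varrho|u|^2+|\varrho s|\le C(1+|Z|^2)$. Therefore

$$
\mathcal E\le C\Big(1+Q+\int p\Big). \tag{13}
$$

Together with (5), this gives, for some $\delta>0$,

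$$
E'+\delta E\le C+J\qquad\text{in }\mathcal D'(T,\infty).
$$

Multiply by $e^{\delta t}$, integrate between Lebesgue points $\tau<t$, and use (5) at both times. This is (6), and case (A) is proved. ∎

## 5. The impermeable case (B)

This section is not needed for [FK, Theorem 4.1]. We apply Proposition 2 with $U=u_B$ itself. The pressure is recovered with the test function used in [BFN, §6.1].

We quote the standard properties of the Bogovskii operator $\mathcal B$ [FN, Theorem 10.11]. It is a linear right inverse of the divergence on functions of mean zero, and for $1<r<\infty$:

- it is bounded from $L^r$ to $W_0^{1,r}$, and from $W_0^{1,r}$ to $W_0^{2,r}$;
- $\|\mathcal B\operatorname{div}y\|_2\le C\|y\|_2$ if $y,\operatorname{div}y\in L^2$ and $y\cdot n=0$.

Under (B), the continuity equation holds against test functions that need not vanish on $\partial\Omega$, with no boundary terms. The mass is therefore constant. Since $p$ is integrable, $\varrho<\bar\varrho$ a.e., so $m=M/|\Omega|<\bar\varrho$.

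Put $b=\mathcal B[\varrho-m]$. Mollification in time gives $\partial_t\varrho_h=-\operatorname{div}(\varrho u)_h$ with $(\varrho u)_h\cdot n=0$. It follows that $\partial_tb_h\to\partial_tb$ in $L^2_{\rm loc}(T,\infty;L^2)$ and

$$
\|b\|_\infty+\|\nabla b\|_3\le C,\qquad\|\partial_tb\|_2\le C\|u\|_2 .
$$

Testing the momentum equation with $\psi(t)b$, where $\psi\in C_c^\infty(T,\infty)$, gives

$$
\int p(\varrho-m)=\frac d{dt}\int\varrho u\cdot b-\int\big[\varrho u\cdot\partial_tb+(\varrho u\otimes u-\mathbb S):\nabla b+\varrho g\cdot b\big]. \tag{14}
$$

*Justification of (14).* Since $Q\in L^1_{\rm loc}$, (11) shows that $\varrho u\in L^2_{\rm loc}(L^2)$ and $\varrho u\otimes u,\ \mathbb S\in L^1_{\rm loc}(L^{3/2})$. Test fields that are $C^1$ and vanish on $\partial\Omega$ are admissible: when they are cut off near $\partial\Omega$, their gradients stay bounded and converge pointwise.

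Let $T_j$ cut a function off within distance $1/j$ of $\partial\Omega$, mollify it in $x$ at a smaller scale, and subtract a multiple of a fixed bump function to restore mean zero. Then $\psi\,\mathcal B[T_j(\varrho_h-m)]$ is admissible, because $W_0^{2,4}\subset C^1(\overline\Omega)$. Let $j\to\infty$ and then $h\to0$. The divergences converge boundedly and a.e., which handles the pressure term. The other terms converge by the bounds on $\mathcal B$ and the integrability just stated.

*The estimate.* By Hölder's and Sobolev's inequalities and (11), the last integral in (14) is bounded in absolute value by

$$
C\big(1+\|u\|_2\|u\|_6+\|1+\vartheta\|_6\|\nabla u\|_2\big)\le C(1+\|Z\|_2)(1+\|\nabla Z\|_2).
$$

By (8), $\|Z\|_2^2\le\varepsilon Q$, while $\|\nabla Z\|_2^2\le Q$. The right side is therefore at most $C\sqrt\varepsilon\,Q+C_\varepsilon$.

Let $\gamma=(\bar\varrho-m)/2$. Where $\varrho<m+\gamma$, (2) gives $p\le C(1+\vartheta^4)\le C(1+|Z|^2)$. Hence, everywhere,

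$$
p(\varrho-m)\ge\gamma p-C(1+|Z|^2).
$$

Thus (14) yields

$$
\gamma\int p\le\frac d{dt}\int\varrho u\cdot b+C\sqrt\varepsilon\,Q+C_\varepsilon .
$$

Multiply this by $N=(1+dD)/\gamma$ and add it to (12), recalling that $|\operatorname{div}u_B|\le dD$ and $J=0$. Fix $\varepsilon$ so small that $NC\sqrt\varepsilon\le c_0/2$. Then $\widetilde E=E_{u_B,\Theta}-N\int\varrho u\cdot b$ satisfies

$$
\widetilde E'+\frac{c_0}2Q+\int p\le C.
$$

Since $\big|\int\varrho u\cdot b\big|\le C\sqrt{\mathcal E}$, the functional $\widetilde E$ also obeys (5). By (13), $\widetilde E'+\delta\widetilde E\le C$ for some $\delta>0$, and (6) follows as before. ∎
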